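# Algebraic models of dependent type theories

Claude

*Autonomous unpublished manuscript*

### A single-substitution approach

**Abstract.** Arkor and Fiore construct an initial model for every simple type theory from substitution for a single variable, and identify it with a classifying multicategory. We extend these results to dependent type theories with arbitrary binding operators and equations. For unparameterised operators, the only structural axioms needed say how substitution acts on variables and that it commutes with the operators. The initial model then has exactly the contexts, types and terms of the initial category with families. This settles, for such operators, a conjecture of Kaposi and Xie on second-order generalised algebraic theories.

For an operator with $N$ parameters, two further laws under fewer than $N$ binders suffice, and this bound is sharp. We also characterise the models that correspond to contextual categories with families, and prove that no finite set of sound universal laws does so.

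## 1 Introduction

The rules of a type theory substitute for one variable at a time, whereas its categorical models substitute for all variables at once. For simple type theories, Arkor and Fiore [2] reconcile the two views, building on the work of Fiore, Plotkin and Turi [9] (see also [10]). They show that every simple type theory has an initial model with single-variable substitution [2, §8]. When there are no type operators, they show that models with list-like contexts are structured cartesian multicategories [2, §9]. They leave dependent types to future work.

Dependency removes the rule of exchange. A variable can no longer be moved to the end of its context, so substitution under further variables becomes a primitive operation. Its laws then come in infinite families, indexed by the number of those variables.

Three lines of work bear on this situation.

- With parallel substitution, initial models are known for general dependent type theories, by work of Uemura [14] and of Kaposi and Xie [11].
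- Voevodsky's B-systems [15] take the infinite families as axioms. Ahrens, Emmenegger, North and Rijke [1] prove them equivalent to contextual categories.
- Kaposi and Xie [11] translate each second-order generalised algebraic theory (SOGAT) into a calculus of single substitutions that omits the infinite families. They conjecture that it has the same syntax as the parallel calculus. In [12] they prove this for a theory with dependent products and universes, by induction on normal forms.

We compare the two kinds of substitution for all theories at once.

### Philosophy

We are guided by the following principle.

> *A substitution is determined by its action on variables.*

The principle can fail in a model. However, the types and terms that obey it are closed under all the operations of the theory, so it holds in the initial model. Once it holds, sequences of single substitutions assemble into a category with families. This argument needs no normal forms and never inspects the equations of the theory.

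### Contributions

1. **Initiality and classification.** Every dependent type theory has an initial single-substitution model, and its contexts, types and terms are those of the initial parallel model (Theorems 6.2 and 7.2). If the operators are unparameterised, the four laws for substitution need only be assumed for variables.
2. **A substitution lemma** for dependent types, which also covers the parameterised operators excluded from the substitution lemma of [2, §6] (Theorem 4.1).
3. **An equivalence** between multisubstitutional models and contextual categories with families, with no restriction on type or term operators (Theorem 7.4). With one kind of judgement and no operators, this is essentially the theorem of [1].
4. **Optimality.** The depth of the laws required for parameterised operators cannot be lowered. No finite set of sound universal laws suffices for all theories, either for the initial model or for the equivalence (Theorem 8.1).

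Corollaries 7.7 and 8.2 give the consequences for the conjecture of Kaposi and Xie.

### Organisation of the paper

Section 2 introduces contexts and substitution, and Section 3 adds operators. Section 4 proves the substitution lemma. Section 5 describes rules, and Section 6 constructs initial models. Section 7 constructs classifying categories and specialises to SOGATs and to simple type theories. Section 8 proves the lower bounds.

## 2 Contexts and substitution

As in [2], terms are fibred over types. The operations on contexts are those of the single substitution calculus [12], which descends from Ehrhard's calculus [6, 8].

**Notation 2.1.** Fix a set $J$ of *kinds* and a subset $J^+$ of *variable kinds*. A *class* is a symbol $S_j$ or $T_j$, for $j\in J$. A *shape* is a word over $J^+$. Martin-Löf type theory needs only $J=J^+=\{*\}$.

**Definition 2.2.** A *substitution structure* consists of the following data.

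- A directed graph of *contexts* and *arrows*, with a chosen context $\epsilon$.
- For each context $\Gamma$, sets $S_j(\Gamma)$ of *types* and $T_j(\Gamma)$ of *terms*, with functions $\tau:T_j(\Gamma)\to S_j(\Gamma)$. Types and terms are called *elements*. These sets are taken to be disjoint.
- For each arrow $\gamma:\Delta\to\Gamma$ and class $c$, a function $(-)[\gamma]:c(\Gamma)\to c(\Delta)$. These functions commute with $\tau$.
- For each type $A$ of variable kind over $\Gamma$:
  - a context $\Gamma.A$ and an arrow $p_A:\Gamma.A\to\Gamma$;
  - a term $q_A$ over $\Gamma.A$ of type $A[p_A]$;
  - for each $\gamma:\Delta\to\Gamma$, an arrow $\gamma^A:\Delta.A[\gamma]\to\Gamma.A$, its *lift*;
  - for each term $a$ of type $A$, an arrow $\langle a\rangle:\Gamma\to\Gamma.A$.

*Variables* are defined inductively: $q_A$ is a variable over $\Gamma.A$, and so is $x[p_A]$ for each variable $x$ over $\Gamma$. For every variable $x$ over $\Gamma$ we require

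$$
\begin{aligned}
&\text{(V1)}\quad q_A[\gamma^A]=q_{A[\gamma]}, &\qquad&\text{(V2)}\quad x[p_A][\gamma^A]=x[\gamma][p_{A[\gamma]}],\\
&\text{(V3)}\quad q_A[\langle a\rangle]=a, &&\text{(V4)}\quad x[p_A][\langle a\rangle]=x.
\end{aligned}
$$

A *homomorphism* is a family of functions preserving all the data.

**Notation 2.3.** We write $\sigma,\rho$ for paths of arrows, with concatenation ordered so that $t[\sigma\rho]=t[\sigma][\rho]$. Lifting extends to paths by $\mathrm{id}^A=\mathrm{id}$ and $(\gamma\sigma)^A=\gamma^A\sigma^{A[\gamma]}$.

A *telescope* $\Theta$ over $\Gamma$ is a sequence $A_1,\dots,A_k$ in which $A_i$ is a type of variable kind over $\Gamma.A_1.\cdots.A_{i-1}$. Its shape is its sequence of kinds. Iteration defines $\Gamma.\Theta$, $\Theta[\sigma]$ and $\sigma^\Theta$.

An *abstraction* over $\Gamma$ of *form* $(w)c$ is a pair $u=(\Theta,t)$, where $\Theta$ has shape $w$ and the *body* $t$ lies in $c(\Gamma.\Theta)$. Its *depth* is the length of $w$. Elements are the abstractions of depth zero. Paths act by $u[\sigma]=(\Theta[\sigma],t[\sigma^\Theta])$.

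If $u$ is an abstraction over $\Gamma.A$, then $A\cdot u$ is the abstraction over $\Gamma$ obtained by prefixing $A$. Thus
$$(A\cdot u)[\sigma]=A[\sigma]\cdot u[\sigma^A].$$

**Definition 2.4.** A structure is *contextual* if each context is $\epsilon.\Theta$ for a unique telescope $\Theta$. It has *formal arrows* if each arrow has a unique expression as $(p_A)^\Theta$ or $\langle a\rangle^\Theta$.

Paths $\sigma,\rho:\Delta\to\Gamma$ *agree*, written $\sigma\sim\rho$, if $x[\sigma]=x[\rho]$ for all variables $x$ over $\Gamma$. A structure is *extensional* if agreeing paths act equally on all elements.

### 2.1 Coherence laws

**Definition 2.5.** The *coherence laws* are the following pairs of paths, where $\gamma$ is an arrow.

$$
\begin{aligned}
&\text{(C1)}\quad p_A\,\gamma^A\ \equiv\ \gamma\,p_{A[\gamma]} &\qquad&\text{(C2)}\quad p_A\,\langle a\rangle\ \equiv\ \mathrm{id}\\
&\text{(C3)}\quad \langle a\rangle\,\gamma\ \equiv\ \gamma^A\,\langle a[\gamma]\rangle &&\text{(C4)}\quad (p_A)^A\,\langle q_A\rangle\ \equiv\ \mathrm{id}
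\end{aligned}
$$

A law *holds at a form* if its two sides act equally on all abstractions of that form. It *holds at depth $d$* if it holds at all forms of depth $d$.

The calculus of [12] assumes instances of these laws at depth zero. B-systems assume them at all depths. Definition 2.2 assumes none of them.

**Lemma 2.6.** *Suppose that a contextual structure satisfies (C1) at depth zero. Then (V1) and (V2) hold for paths. Moreover, if $\sigma\sim\rho$ and $A[\sigma]=A[\rho]$, then $\sigma^A\sim\rho^A$.*

*Proof.* Induction on $\sigma$ gives $q_A[\sigma^A]=q_{A[\sigma]}$, and $t[p_A][\sigma^A]=t[\sigma][p_{A[\sigma]}]$ for every element $t$. By contextuality, each variable over $\Gamma.A$ is $q_A$ or some $x[p_A]$. The last claim follows. ∎

**Lemma 2.7.** *Let $u$ be an abstraction over $\Gamma.A$, and suppose that (C3) and (C4) hold at its form. For every path $\sigma:\Delta\to\Gamma.A$,*
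$$u[\sigma]=u[(p_A\sigma)^A]\,[\langle q_A[\sigma]\rangle].$$

*Proof.* Arrows preserve forms, so by induction (C3) holds at this form with a path in place of $\gamma$. Hence
$$u[\sigma]=u[(p_A)^A][\langle q_A\rangle\sigma]=u[(p_A)^A][\sigma^{A[p_A]}][\langle q_A[\sigma]\rangle].\qquad∎$$

### 2.2 Parallel substitution

**Definition 2.8.** A *parallel structure* is a substitution structure whose graph is equipped with the structure of a category, subject to the following conditions.

- The action on elements is functorial, and $\epsilon$ is terminal.
- The map $\sigma\mapsto(p_A\circ\sigma,\ q_A[\sigma])$ is a bijection from arrows $\Delta\to\Gamma.A$ to pairs $(\gamma:\Delta\to\Gamma,\ a)$ with $\tau a=A[\gamma]$.
- $p_A\circ\gamma^A=\gamma\circ p_{A[\gamma]}$ and $p_A\circ\langle a\rangle=\mathrm{id}$.

Homomorphisms of parallel structures are required to be functors.

The last condition, with (V1) and (V3), determines $\gamma^A$ and $\langle a\rangle$. For one variable kind and no other kinds, a parallel structure is therefore exactly a category with families [7].

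The bijection has three immediate consequences. Lifting respects composition. The two sides of each coherence law have the same composite, so the laws hold at every form. Finally, an arrow into $\epsilon.\Theta$ is determined by its action on the variables of $\Theta$.

## 3 Operators

**Definition 3.1.** A *signature* is a set of *operators*, each with an arity $f_1,\dots,f_n\to f$ consisting of forms. An operator is *parameterised* if $f$ has positive depth. That depth is its number of *parameters*.

**Definition 3.2.** A *pre-algebra* is a substitution structure together with, for each operator $o$ and context $\Gamma$, a partial function $o_\Gamma$ on abstractions over $\Gamma$ of the prescribed forms. Whenever $o_\Gamma(\vec u)$ is defined and $\gamma:\Delta\to\Gamma$, we require $o_\Delta(\vec u[\gamma])$ to be defined and
$$o_\Delta(\vec u[\gamma])=o_\Gamma(\vec u)[\gamma].$$
Homomorphisms preserve definedness and values.

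An *algebra* is a pre-algebra satisfying the *parameter laws*: for each operator with values of form $(w)c$, the laws (C3) and (C4) hold at $(v)c$ for every proper suffix $v$ of $w$.

There are no parameter laws for unparameterised operators. In general, one may read $(w)c$ as an iterated function space. The parameter laws then say that its application commutes with substitution and satisfies the $\eta$-law. They hold in every parallel structure.

**Remark 3.3.** In a parallel structure, the presheaf of abstractions of form $(j)c$ is the value at $c$ of the polynomial functor of $\tau:T_j\to S_j$ [3]. Operators are thus partial algebra structures for polynomial functors, in keeping with [2].

We shall use two constructions on an algebra $M$.

The *slice* $M/\Gamma$ has as contexts the telescopes over $\Gamma$. Its elements over $\Theta$ are those of $M$ over $\Gamma.\Theta$, its arrows $\Theta'\to\Theta$ are the arrows $\Gamma.\Theta'\to\Gamma.\Theta$, and its operations are inherited. It is a contextual algebra, and $(M/\Gamma)/\Theta\cong M/(\Gamma.\Theta)$. Every homomorphism from a contextual algebra to $M$ factors uniquely through the evident map $M/\epsilon\to M$.

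For contextual $M$, the algebra $M^{\mathrm f}$ has the same contexts, elements and operators as $M$. Its arrows are the expressions $(p_A)^\Theta$ and $\langle a\rangle^\Theta$, each acting as the arrow it denotes. It has formal arrows, and there is an evident homomorphism $M^{\mathrm f}\to M$.

### 3.1 The graded language

We use partial Horn logic, in which an equation is true when both sides are defined and equal.

**Theorem 3.4** (Palmgren and Vickers [13]). *Every many-sorted partial Horn theory has an initial model, each member of which is the value of a closed expression.*

The *graded language* of a signature has a sort of contexts for each shape, a sort of elements for each shape and class, and a sort of arrows for each pair of shapes. At all appropriate shapes it has symbols for:

- $\epsilon$, $\tau$, extension, $p$, $q$, lifting, $\langle-\rangle$ and $(-)[-]$;
- source, target, the context of an element, and the last entry of a nonempty context;
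- each operator, taking $\Gamma$ and the bodies of its arguments to the body of its value.

In a contextual algebra, an abstraction over $\Gamma$ is determined by its body. Contextual algebras are therefore exactly the models of a partial Horn theory in this language. Its axioms say that $\epsilon$ is the only context of empty shape, and that extension and last entry are mutually inverse. They also state the domains, boundaries and laws of Definitions 2.2 and 3.2, with one instance of (V2) and (V4) for each position of a variable.

We call a contextual algebra *reachable* if all its contexts, arrows and elements are values of closed expressions.

## 4 The substitution lemma

**Theorem 4.1** (Substitution lemma). *Every reachable algebra is extensional.*

*Proof.* We do not yet know that lifting preserves agreement, so we begin with a finer relation. Write $\sigma\simeq\rho$ if $\sigma^\Theta\sim\rho^\Theta$ for every telescope $\Theta$ with $\Theta[\sigma]=\Theta[\rho]$. This implies $\sigma\sim\rho$. It also implies $\sigma^\Theta\simeq\rho^\Theta$ for every such $\Theta$.

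Call an abstraction $u$ *stable* if $u[\sigma]=u[\rho]$ whenever $\sigma\simeq\rho$. Variables are stable. Call an arrow *tame* if it sends variables to stable terms, and a *renaming* if it sends variables to variables. Each $p_A$ is a renaming. By (V1) and (V2), lifts of renamings are renamings.

*Step 1. If $\gamma$ is tame, then its lifts are tame, and $\sigma\simeq\rho$ implies $\gamma\sigma\simeq\gamma\rho$. In particular, $(-)[\gamma]$ preserves stability.*

First assume that every $\gamma^\Theta$ is tame. Let $\sigma\simeq\rho$ and $\Theta[\gamma\sigma]=\Theta[\gamma\rho]$, and put $\Theta'=\Theta[\gamma]$. Then $\sigma^{\Theta'}\simeq\rho^{\Theta'}$. For each variable $x$, stability of $x[\gamma^\Theta]$ gives
$$x[(\gamma\sigma)^\Theta]=x[\gamma^\Theta][\sigma^{\Theta'}]=x[\gamma^\Theta][\rho^{\Theta'}]=x[(\gamma\rho)^\Theta].$$
So $\gamma\sigma\simeq\gamma\rho$.

This applies to renamings, and so $(-)[p_A]$ preserves stability. Now (V1) and (V2) show that a lift of any tame arrow is tame. The initial assumption therefore holds for all tame $\gamma$.

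*Step 2. If $A$ and $u$ are stable, then so is $A\cdot u$. Conversely, if $A\cdot u$ is stable, then so is $A$, and so is $u$ provided that (C3) and (C4) hold at its form.*

For the first claim, let $\sigma\simeq\rho$. Then $A[\sigma]=A[\rho]$, so $\sigma^A\simeq\rho^A$, and so $u[\sigma^A]=u[\rho^A]$.

For the converse, stability of $A$ is immediate. Let $\sigma\simeq\rho:\Delta\to\Gamma.A$. Step 1 gives $p_A\sigma\simeq p_A\rho$, so stability of $A\cdot u$ gives $u[(p_A\sigma)^A]=u[(p_A\rho)^A]$. Also $q_A[\sigma]=q_A[\rho]$. Lemma 2.7 now gives $u[\sigma]=u[\rho]$.

*Step 3. Every element is stable.*

Call a context *good* if all its entries are stable. Call an element good if it is stable and its context is good. Call an arrow good if it is tame and its endpoints are good. We check that each symbol of the graded language preserves goodness.

- For $\epsilon$, extension, source, target, context, last entry, $p$ and $q$, this is immediate.
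- For $\tau$, use $(\tau t)[\sigma]=\tau(t[\sigma])$.
- For $(-)[-]$ and lifting, use Step 1.
- If $a$ is good, then $\Gamma.\tau a$ is good, and $\langle a\rangle$ is tame by (V3) and (V4).
- Suppose that $o_\Gamma(\vec u)$ is defined, and that $\Gamma$ and the bodies of the $u_i$ are good. By Step 2, each $u_i$ is stable. For $\sigma\simeq\rho:\Delta\to\Gamma$ we then have
$$o_\Gamma(\vec u)[\sigma]=o_\Delta(\vec u[\sigma])=o_\Delta(\vec u[\rho])=o_\Gamma(\vec u)[\rho].$$
So the value is a stable abstraction. By the parameter laws, the converse in Step 2 applies to each entry of its telescope in turn. Hence its body is good.

By reachability, everything is good.

*Step 4. The law (C1) holds at depth zero.*

We prove this first for renamings $\gamma$ and then for all arrows, a familiar order of argument [4]. Put $\sigma=p_A\gamma^A$ and $\rho=\gamma\,p_{A[\gamma]}$. By Step 3, it suffices to show $\sigma\simeq\rho$.

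We prove $\sigma^\Theta\sim\rho^\Theta$ by induction on telescopes $\Theta$ with $\Theta[\sigma]=\Theta[\rho]$. The empty case is (V2). For a telescope $\Theta,B$, write
$$\sigma^\Theta=\pi\alpha,\qquad \rho^\Theta=\beta\pi',\qquad\text{where}\quad \pi=(p_A)^\Theta,\quad \beta=\gamma^\Theta,\quad \pi'=(p_{A[\gamma]})^{\Theta[\gamma]}.$$
Let $B'=B[\pi\alpha]=B[\beta\pi']$. By (V1), both lifted paths send $q_B$ to $q_{B'}$.

Let $y$ be a variable over $\Gamma.\Theta$. Since $y[\pi]$ is a variable, two uses of (V2) give
$$y[p_B][(\pi\alpha)^B]=y[\pi\alpha][p_{B'}].$$
For the other path,
$$y[p_B][(\beta\pi')^B]=y[\beta][p_{B[\beta]}][\pi'^{\,B[\beta]}]=y[\beta\pi'][p_{B'}].$$
The first equality is (V2). If $\gamma$ is a renaming, then $y[\beta]$ is a variable and the second equality is also (V2). For general $\gamma$, it is the case of (C1) already proved, applied to the renaming $\pi'$. The induction hypothesis identifies the two results.

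*Conclusion.* By Step 4 and Lemma 2.6, $\sigma\sim\rho$ implies $\sigma\simeq\rho$. Step 3 therefore gives extensionality. ∎

## 5 Rules

**Definition 5.1.** A *rule* is a Horn sentence of the graded language whose logical variables range over contexts and elements, and whose atoms are equations between contexts or elements. A pre-algebra $M$ *satisfies* the rule if the sentence is true in every slice $M/\Gamma$.

Arrows may occur in a rule through expressions built from $p$, $\langle-\rangle$ and lifting. The symbol $\epsilon$ plays the part of the ambient context of a natural deduction rule. This follows the rule displayed for equations in [2, §7], although the formal definition there instantiates metavariables only in the empty ambient context.

**Example 5.2** (Dependent products). Take one kind, and operators
$$\Pi:S,(*)S\to S,\qquad \mathsf{lam}:S,(*)S,(*)T\to T,\qquad \mathsf{app}:S,(*)S,T,T\to T.$$
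Let $H$ say that $A$ lies over $\epsilon$ and $B$ lies over $\epsilon.A$. The rules are as follows.

- $\Pi(A,B)$ is defined exactly when $H$ holds.
- $\mathsf{lam}(A,B,b)$ is defined exactly when $H$ holds and $\tau b=B$. It then has type $\Pi(A,B)$.
- $\mathsf{app}(A,B,f,a)$ is defined exactly when $H$ holds, $\tau f=\Pi(A,B)$ and $\tau a=A$. It then has type $B[\langle a\rangle]$.
- Under these hypotheses,
$$\mathsf{app}(A,B,\mathsf{lam}(A,B,b),a)=b[\langle a\rangle],$$
$$\mathsf{lam}\big(A,B,\mathsf{app}(A[p_A],B[(p_A)^A],f[p_A],q_A)\big)=f.$$

Other natural deduction rules are written in the same way. An occurrence of a metavariable with arguments becomes a sequence of weakenings followed by single substitutions. There are several ways to choose that sequence, and our results hold for every choice.

**Lemma 5.3.** *Let $h:M\to M'$ be a homomorphism of contextual algebras that is bijective on contexts and elements and reflects definedness of operators. An equation between contexts or elements is true at an assignment $\alpha$ in $M$ if and only if it is true at $h\alpha$. Consequently, $M$ and $M'$ satisfy the same rules.*

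*Proof.* Apart from the operators, the domain of each symbol is given by an equality of contexts. By induction, an expression is defined at $\alpha$ if and only if it is defined at $h\alpha$, and then $h$ relates the two values. Injectivity gives the first claim.

The maps $M/\Gamma\to M'/h\Gamma$ satisfy the same hypotheses as $h$. They are bijective on the sorts over which a rule quantifies, and the second claim follows. ∎

## 6 Models of dependent type theories

**Definition 6.1.** A *dependent type theory* $\Sigma$ consists of kinds $J^+\subseteq J$, a signature, and a set of rules. A *model* is an algebra satisfying the rules. A *parallel model* is a model whose underlying structure is parallel.

We do not require the rules to be finite in number or to be arranged in a well-founded order.

**Theorem 6.2.** *Every dependent type theory has an initial model $I$. It is contextual, is extensional, and has formal arrows.*

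*Proof.* For contextual algebras, satisfaction of a rule is expressed by one Horn sentence for each shape $w$. To obtain it, prefix $w$ to all shapes in the rule and replace $\epsilon$ by a fresh context $\Gamma$ of shape $w$. Then add hypotheses that the context of each logical variable begins with $\Gamma$.

By Theorem 3.4, there is an initial contextual model $I$, and it is reachable. By Theorem 4.1, it is extensional.

For any model $M$, the slice $M/\epsilon$ is a contextual model, because its slices are slices of $M$. Homomorphisms $I\to M$ correspond to homomorphisms $I\to M/\epsilon$. Hence $I$ is initial among all models.

Finally, $I^{\mathrm f}$ is a model by Lemma 5.3. So $r:I^{\mathrm f}\to I$ has a section $s$. Since $r$ is bijective on contexts and elements, $sr$ is the identity on them. It is then the identity on formal arrows too, and $I\cong I^{\mathrm f}$. ∎

## 7 Classifying categories

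**Proposition 7.1.** *Let $M$ be a contextual, extensional model. There is a contextual parallel model $LM$ with the same contexts, elements and operators, whose arrows are the agreement classes of paths in $M$. Every homomorphism from $M$ to a parallel model extends uniquely to a parallel homomorphism from $LM$.*

*Proof.* If $\sigma\sim\rho$, then clearly $\sigma\kappa\sim\rho\kappa$. Also $\kappa\sigma\sim\kappa\rho$, by extensionality applied to the terms $x[\kappa]$. So $LM$ is a category acting functorially on elements.

The two sides of (C1) agree by (V2), so (C1) holds at depth zero. By Lemma 2.6, lifting is well defined on agreement classes, (V1) and (V2) hold for them, and $p_A\sigma^A\sim\sigma p_{A[\sigma]}$. By (V4), $p_A\langle a\rangle\sim\mathrm{id}$.

Every context has a path of projections to $\epsilon$, and there are no variables over $\epsilon$. Hence $\epsilon$ is terminal.

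The map $\sigma\mapsto(p_A\sigma,q_A[\sigma])$ is injective on agreement classes, since the variables over $\Gamma.A$ are $q_A$ and the $x[p_A]$. It is surjective, since $\rho^A\langle a\rangle$ is sent to $(\rho,a)$. The operators commute with paths. Thus $LM$ is a parallel algebra, and it is a model by Lemma 5.3.

Let $h:M\to P$ with $P$ parallel. An extension must send a path to the composite of the images of its arrows. Agreeing paths into $\epsilon.\Theta$ give composites that act equally on the variables of $h\Theta$. These composites are therefore equal, and the extension is well defined. It preserves lifts because lifting in $P$ respects composition. ∎

We call $LM$ the *classifying category* of $M$.

**Theorem 7.2** (Classification). *For every dependent type theory, the classifying category $LI$ of the initial model is the initial parallel model. In particular, the canonical map from the initial model to the initial parallel model is bijective on contexts, types and terms.*

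*Proof.* Proposition 7.1 applies to $I$ by Theorem 6.2. Parallel homomorphisms $LI\to P$ correspond to homomorphisms $I\to P$, and there is exactly one of these. ∎

It follows that all the coherence laws hold in $I$ at every depth. They also characterise the models to which the correspondence extends.

**Definition 7.3.** A model is *multisubstitutional* if it is contextual, has formal arrows, and satisfies (C1)–(C4) at every depth.

**Theorem 7.4.** *For every dependent type theory, multisubstitutional models are extensional, and $L$ is an equivalence from their category to the category of contextual parallel models.*

*Proof.* The first part adapts the comparison between Ehrhard's calculus and categories with families [6].

Let $M$ be multisubstitutional. Write $\sigma\approx\rho$ if the two paths act equally on all abstractions. This relation is compatible with concatenation. Testing on $A$ and on $A\cdot u$ shows that $\sigma\approx\rho$ implies $A[\sigma]=A[\rho]$ and $\sigma^A\approx\rho^A$.

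Let $!_\Gamma:\Gamma\to\epsilon$ be the path of projections. We claim that $!_\Gamma\,\gamma\approx{!_\Delta}$ for each arrow $\gamma:\Delta\to\Gamma$. For $p_A$ this holds by definition, and for $\langle a\rangle$ it is (C2). It passes from $\gamma$ to $\gamma^A$ because (C1) gives
$$!_\Gamma\,p_A\,\gamma^A\ \approx\ {!_\Gamma}\,\gamma\,p_{A[\gamma]}\ \approx\ {!_\Delta}\,p_{A[\gamma]}.$$
Hence any two paths $\Delta\to\epsilon$ are related by $\approx$.

We now show that $\sigma\sim\rho$ implies $\sigma\approx\rho$, by induction on the target. For a target $\Gamma.A$, we have $p_A\sigma\sim p_A\rho$, and so $p_A\sigma\approx p_A\rho$. Lemma 2.7 gives
$$\sigma\approx(p_A\sigma)^A\langle q_A[\sigma]\rangle\approx(p_A\rho)^A\langle q_A[\rho]\rangle\approx\rho.$$
So $M$ is extensional.

*Full faithfulness.* A homomorphism out of $M$ is determined by its action on elements. Conversely, given $g:LM\to LM'$, extend its action on elements to arrows by
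$$(p_A)^\Theta\mapsto(p_{gA})^{g\Theta},\qquad\langle a\rangle^\Theta\mapsto\langle ga\rangle^{g\Theta}.$$
The class of each image is the value of $g$ on the class of the original arrow. We therefore obtain a homomorphism $M\to M'$, which $L$ sends to $g$.

*Essential surjectivity.* Let $P$ be a contextual parallel model. Then $P^{\mathrm f}$ is a model by Lemma 5.3, and it is multisubstitutional. The induced map $L(P^{\mathrm f})\to P$ is the identity on contexts, elements and operators. It is faithful because paths with equal composites agree.

It is full by induction on the target. An arrow into $\epsilon$ is a composite of projections. An arrow $\sigma$ into $\Gamma.A$ equals $(p_A\circ\sigma)^A\circ\langle q_A[\sigma]\rangle$, and lifting respects composition. ∎

### 7.1 Second-order generalised algebraic theories

A SOGAT $\mathbb T$ [11, 14] declares sorts, operators and equations. Its premisses may bind variables of those sorts that are declared representable. It determines a dependent type theory $\Sigma_{\mathbb T}$ as follows.

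The kinds are the sort symbols, and the variable kinds are the representable ones. Each sort symbol $j$ gives a *sort operator* with values in $S_j$, whose arguments are the indices of $j$. Each operator of $\mathbb T$ gives a term operator, which is parameterised if its result is declared to be a second-order function.

The rules state the domain of each operator, the type and telescope of the value of each term operator, and the equations of $\mathbb T$, as in Example 5.2. They also state that each sort operator is injective.

**Definition 7.5.** A pre-algebra satisfying these rules is *strict* if every type is a value of its sort operator.

In a strict pre-algebra, $S_j(\Gamma)$ is the set of indices for $j$, and the fibres of $\tau$ are the indexed sets declared by $\mathbb T$. Strict parallel models are thus the usual models of $\mathbb T$, written in fibred form.

**Definition 7.6.** A *single-substitution calculus* for $\mathbb T$ consists of a choice of rules for $\Sigma_{\mathbb T}$ as above, together with a set of *further laws*. These are Horn sentences that may quantify over arrows, whose atoms equate contexts or elements, and which are true in all parallel models. A model of the calculus is a strict pre-algebra satisfying the rules and the further laws.

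This describes the form of the calculi in [11, 12]; their eight equations are examples of further laws. We do not reproduce the translation algorithm of [11]. Instead, the following result holds however its choices are made.

**Corollary 7.7.** *Take a single-substitution calculus for a SOGAT $\mathbb T$ whose models satisfy the parameter laws. It has an initial model, and this has the same contexts, types and terms as the initial strict parallel model of $\mathbb T$. If the operators of $\mathbb T$ are unparameterised, this holds for every single-substitution calculus.*

*Proof.* The models of the calculus form a full subcategory of the models of $\Sigma_{\mathbb T}$. We show that it contains $I$.

The further laws hold in $LI$, and so they hold in $I$ by the first part of Lemma 5.3.

For strictness, call a type *named* if it is a value of a sort operator. Consider the contexts whose entries are all named, the arrows between them, and the named types and terms of named type over them. Arrows preserve named types, since they commute with operators. The rules say that the type and telescope of the value of a term operator are named. This collection is therefore closed under all symbols of the graded language, and by reachability it is all of $I$.

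Hence $I$ and $LI$ are strict, and Theorems 6.2 and 7.2 apply. ∎

### 7.2 Simple type theories

A simple type theory in the sense of [2] gives a dependent type theory with one kind. Its type operators become total, nonbinding operators on $S$. A term operator takes its type metavariables as extra arguments. Its typing rule and the equations of the theory become rules.

A model has *constant types* if weakening $S(\epsilon)\to S(\Gamma)$ is bijective for every $\Gamma$. Contextual categories with families with constant types are equivalently cartesian multicategories (cf. [5]). The objects are the closed types, and the multimaps $A_1,\dots,A_n\to B$ are the terms of type $B$ over $\epsilon.A_1.\cdots.A_n$.

Under this correspondence, the type operators and type equations make the objects an algebra for the type signature. The term operators become operations on multimaps that commute with substitution in the ambient context and satisfy the term equations. We call such a multicategory *structured*.

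**Corollary 7.8.** *For every simple type theory, with any type operators and type equations, multisubstitutional models with constant types are equivalent to structured cartesian multicategories. The initial model corresponds to the initial such multicategory.*

*Proof.* The equivalence is a restriction of Theorem 7.4. It remains to show that $P=LI$ has constant types.

Let $P_0$ have lists of closed types of $P$ as contexts, and the closed types of $P$ as types over every context. Its arrows, and its terms of each type, are taken from $P$. Type operators commute with weakening, so $P_0$ inherits the operators and rules. It is a parallel model with constant types, and it has a homomorphism to $P$.

By initiality, $P$ is a retract of $P_0$. Each weakening map $S(\epsilon)\to S(\Gamma)$ of $P$ is then a retract of a bijection, and so is a bijection. ∎

## 8 Independence of the coherence laws

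One would like Theorem 7.4 to follow from finitely many laws, and Theorem 7.2 to hold without the parameter laws. Both strengthenings are false.

In this section there is a variable kind $\iota$ and a non-variable kind $\omega$, and our structures have one type of each kind in each context. Let $\mathbb T_N$ be the SOGAT with these two sorts and a single constant $\mathsf c$ of sort $\omega$ having $N\geq1$ parameters of sort $\iota$.

A *universal law* is a universally quantified Boolean combination of equations in the ungraded language of substitution structures. That language has sorts for contexts, arrows and each class. Its symbols are the operations of Definition 2.2, together with source, target and the context of an element. A law is *sound* if it is true in every parallel structure.

**Theorem 8.1.** *For each $N\geq1$ there is a contextual, strict pre-algebra $W_N$ for $\mathbb T_N$, with formal arrows, that has the following properties.*

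1. *It satisfies (C1), (C2) and (C3) at every depth, and (C4) at every depth less than $N-1$.*
2. *The law (C4) fails at depth $N-1$ on an abstraction whose body is that of $\mathsf c$ over $\epsilon$. In particular, $W_N$ is not extensional.*
3. *Each sound universal law is true in $W_N$ for all sufficiently large $N$.*

*Proof.* Write $[m]=\{1,\dots,m\}$. For $f:[m]\to[m']$, let $f^+$ be its extension by $m+1\mapsto m'+1$.

*An auxiliary parallel structure.* The contexts of $P_N$ are pairs $(\ell,m)$ with $0\leq\ell\leq m$. An arrow $(\ell',m')\to(\ell,m)$ is a pair $(f,Z)$, with $f:[m]\to[m']$ and $Z\subseteq[\ell]$, such that
$$f(z)\leq\ell'\quad\text{and}\quad f(y)\leq f(z)\qquad\text{whenever } y\leq z\in Z.$$
Identities are $(\mathrm{id},[\ell])$, and composition is
$$(f,Z)\circ(g,Z')=(gf,\ Z\cap f^{-1}Z').$$
The context $\epsilon=(0,0)$ is terminal.

The terms of kind $\iota$ over $(\ell,m)$ are the members of $[m]$, and $(f,Z)$ acts on them by $f$. The terms of kind $\omega$ are a symbol $\bot$, fixed by all arrows, and the $N$-element sets $U\subseteq[m]$ with $\min U\leq\ell$. Writing $z=\min U$, put
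$$
U[f,Z]=\begin{cases}fU&\text{if } z\in Z,\ f\text{ is injective on }U,\text{ and }\min fU=f(z),\\ \bot&\text{otherwise.}\end{cases}
$$

This action is functorial. Identities act trivially. If $U[f,Z][g,Z']\neq\bot$, the composite clearly gives the same set. Conversely, suppose that the composite gives a set. Then $z\in Z$, $f(z)\in Z'$, and $gf$ is injective on $U$ with least value $gf(z)$. If $f(y)<f(z)$ for some $y\in U$, then $gf(y)\leq gf(z)$, which is impossible. So both steps give sets.

Extension sends $(\ell,m)$ to $(\ell,m+1)$, with $p=(\text{inclusion},[\ell])$ and $q=m+1$. The conditions on $(f,Z)$ do not involve $f(m+1)$, which gives the bijection of Definition 2.8. The lift of $(f,Z)$ is $(f^+,Z)$. The arrow $\langle a\rangle$ is $(e_a,[\ell])$, where $e_a$ fixes $[m]$ and sends $m+1$ to $a$. Thus $P_N$ is a parallel structure.

*The pre-algebra.* The contexts of $W_N$ are the natural numbers, with $\epsilon=0$ and extension by successor. Its elements over $m$ are those of $P_N$ over $(m,m)$, and $q=m+1$ over $m+1$. Its arrows are formal. Each arrow $m'\to m$ acts as an arrow $(m',m')\to(m,m)$ of $P_N$, assigned recursively:

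- $p:m+1\to m$ acts as $(\text{inclusion},[m])$;
- $\langle a\rangle:m\to m+1$ acts as $(e_a,[m])$;
- if $\gamma:m'\to m$ acts as $(f,Z)$, then its lift acts as $(f^+,Z\cup\{m+1\})$.

By induction, these pairs are arrows of $P_N$ and satisfy $f(x)\leq x+1$. The laws (V1)–(V4) hold by construction.

Over $m$, interpret $\mathsf c$ by the body $\{m+1,\dots,m+N\}$. An $N$-fold lift sends this to the corresponding set over its source, so $\mathsf c$ commutes with arrows.

*Claims 1 and 2.* The operation $(f,Z)\mapsto(f^+,Z\cup\{m+1\})$ preserves composites and identities. It is therefore enough to compare composite pairs at depth zero.

The two sides of each coherence law have the same function component. If $\gamma$ acts as $(f,Z)$, then both sides of (C1) and both sides of (C3) have set component $Z$. Both sides of (C2) have set component $[m]$. These three laws therefore hold at every depth.

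Over $m+1$, the left side of (C4) is $(\mathrm{id},[m])$. After $d$ lifts it becomes
$$\big(\mathrm{id},\ [m+1+d]\setminus\{m+1\}\big).$$
This fixes every element except the sets $U$ with $\min U=m+1$, which it sends to $\bot$. Such a set exists exactly when $d\geq N-1$. For $m=0$ and $d=N-1$, it is the body of $\mathsf c$.

*Claim 3.* Let $\forall\vec x.\,\psi$ be a sound universal law. Suppose that $\psi$ has $k$ subexpressions, and take $N>n=2k+1$. Fix an assignment in $W_N$, and let $F$ be the set of values of the defined subexpressions. We embed $F$ in $P_N$.

Let $X$ consist of $0$, the contexts in $F$, the contexts of the elements in $F$, and the endpoints of the arrows in $F$. Then $|X|\leq n$. For $m\in X$, let $\ell(m)$ be the least member of the maximal run of consecutive integers in $X$ that contains $m$. Thus $m-\ell(m)\leq n-1$. Put $h(m)=(\ell(m),m)$.

Every set $U\in F$ over $m$ satisfies
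$$\min U\leq m-N+1\leq\ell(m)-1.\tag{$*$}$$
So we may let $h$ be the identity on elements.

The endpoints of an arrow differ by one, so they have the same value $\ell$. If $\gamma\in F$ acts as $(f,Z)$, put
$$h(\gamma)=\big(f,\ Z\cap[\ell]\cap f^{-1}[\ell]\big).$$

The map $h$ is injective on contexts and elements. It is also injective on arrows, because a formal arrow with given endpoints is determined by $f$. A lifted projection is determined by the value that $f$ omits. A lift of $\langle a\rangle$ is determined by the least $x$ with $f(x)<x$, together with $f(x)$.

Next, $h$ preserves each operation whose arguments and value lie in $F$. For $\epsilon$, $\tau$, source, target and context, this is immediate. For extension, $p$, $q$, $\langle-\rangle$ and lifting, all the contexts involved lie in one run, and the claim follows from the formulas above. For $U[\gamma]$, the bound $(*)$ shows that $z=\min U$ satisfies $z\leq\ell$ and $f(z)\leq z+1\leq\ell$. Hence $z$ lies in the set component of $h(\gamma)$ exactly when $z\in Z$.

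Definedness of an operation is an equality of contexts, which $h$ preserves and reflects. By induction, each subexpression of $\psi$ is defined in $W_N$ exactly when it is defined at the image assignment in $P_N$, and then $h$ relates the values. So $\psi$ has the same truth value in both structures. It is true in $P_N$ by soundness. ∎

**Corollary 8.2.**

1. *No finite set of sound universal laws implies extensionality for contextual structures with formal arrows. In particular, no such set can replace the coherence laws in Theorem 7.4.*
2. *Take a single-substitution calculus for $\mathbb T_N$ whose further laws are among those in Theorem 8.1(1). The canonical map from its initial model to the parallel syntax is not injective on terms. The depth $N-1$ in the parameter laws is therefore optimal.*
3. *For every fixed finite set of sound universal Horn laws, the same failure occurs for $\mathbb T_N$ when $N$ is sufficiently large.*

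*Proof.* The first claim follows from Theorem 8.1(2) and (3). For the others, $W_N$ is a model of the calculus. The two sides of (C4), applied to the body of $\mathsf c$, give closed expressions with different values in $W_N$. Their values therefore differ in the initial model of the calculus, but they coincide in every parallel model. ∎

Corollaries 7.7 and 8.2 delimit the conjecture of Kaposi and Xie. It holds whenever the operators are unparameterised, which can always be arranged, without changing the parallel models, by turning parameters into arguments. It also holds for parameterised operators when the calculus includes their parameter laws. If only the eight depth-zero equations are imposed, even at every sort, it fails for a single constant with two parameters.
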